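\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\chr}{char}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\QZ}{\mathbf{Q}/\mathbf{Z}}
\newcommand{\w}{\mathfrak{w}}
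\newcommand{\m}{\mathfrak{m}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dq}{/\!\!/}

\begin{document}

\title{Duality for Weil Modules over Local and Higher Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpuk proved a duality theorem with values in $\Z$ for those modules over the Weil group of a $p$-adic field which are finitely generated as abelian groups. We determine exactly which complexes of discrete Weil modules satisfy this duality, over any non-archimedean local field. We then extend the theorem for finitely generated modules to all higher local fields, with the motivic complex in place of $\G_m$. There we compute the kernel of the duality map in every degree and its image in every non-negative degree, and we show that this range of degrees is sharp.
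\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

Replacing a Galois group by a Weil group turns duality theorems with values in $\QZ$ into duality theorems with values in $\Z$. This was shown over finite fields by Lichtenbaum \cite{Lic05}, and over $p$-adic fields by Jiang \cite{Jia06} and Karpuk \cite{Kar11}.

Let $K$ be a non-archimedean local field whose residue field $\F_q$ has characteristic $p$. Write $W$ for its Weil group, $I$ for the inertia group, and $\sigma$ for the arithmetic Frobenius. Let $\bar L$ be a separable closure of the completed maximal unramified extension $L$ of $K$. The cohomology of $R\Gamma_W(\bar L^\times)$ is $K^\times$ in degree $0$ and $\Z$ in degree $1$. Every complex $M$ of discrete $W$-modules therefore has a duality map
$$
\psi(M):R\Gamma_W(M^D)\rightarrow R\Hom(R\Gamma_W(M),\Z[-1]),\qquad M^D=R\Hom(M,\bar L^\times).
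$$
By Theorem 3.3.1 of \cite{Kar11}, it is an isomorphism if $K$ is $p$-adic and $M$ is bounded with cohomology finitely generated over $\Z$. The present article asks how far the hypotheses on $M$ and on $K$ can be relaxed. For $M$ we give a complete answer.

\medskip
\noindent\textbf{Theorem \ref{range}.} Let $K$ be a non-archimedean local field, and let $M$ be any complex of discrete $W$-modules. Then $\psi(M)$ is an isomorphism if and only if every cohomology module $H$ of $M$ satisfies the following two conditions:
\begin{itemize}
\item[(a)] $W$ has finite orbits on the kernel and the cokernel of $p:H\rightarrow H$;
\item[(b)] $\sigma-q$ is bijective on $(H\otimes\Q)^I$. \hfill\qed
\end{itemize}
\medskip

The conditions hold for Karpuk's modules and for all discrete Galois modules. In characteristic zero they also hold for the $\bar L$-points of every commutative algebraic group over $K$. Neither condition implies the other.

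Now let $K$ be a $d$-dimensional local field, with no restriction on the characteristics of its residue fields. It has a Weil group $W$, and there is an analogue $L$ of the completed maximal unramified extension. The automorphisms of $\bar L$ which induce a power of $\sigma$ on $L$ form a group $\Wt$, which maps to $W$ and equals $W$ when $d=1$. Put $M^D=R\Hom(M,\Z(d)[d])$, where $\Z(d)$ is the motivic complex of $\bar L$. We obtain a map
$$
\psi(M):R\Gamma_{\Wt}(M^D)\rightarrow R\Hom(R\Gamma_W(M),\Z[-1])
$$
which for $d=1$ is the one above. A class of degree $i$ on the right induces a character of $H^{1-i}(K,M\otimes^L\Z/n)$ for every $n$. These groups are often infinite, and they inherit a notion of convergent sequence from iterated Laurent series. We call the class \textit{continuous} if all of these characters are continuous.

\medskip
\noindent\textbf{Theorem \ref{higher}.} Let $K$ be any higher local field, and let $M$ be a discrete $W$-module which is finitely generated as an abelian group. In every degree $i$, the map $\psi(M)$ induces an injection
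$$
H^i(\Wt,M^D)\Big/\bigcap_{n\geq1} nH^i(\Wt,M^D)\longrightarrow \Ext^i(R\Gamma_W(M),\Z[-1])_{\mathrm{cont}}.
$$
This injection is an isomorphism for all $i\geq0$, and for all $i$ if $\chr K=p$. \hfill\qed
\medskip

For $d=1$ both complexes vanish in negative degrees. For $d=2$ each qualification in the statement is already needed. There are non-zero divisible elements, there are discontinuous classes, and surjectivity fails in degree $-1$ for $K=\Q_p((t))$ and $M=\Z$; see \S\ref{sharp}. We do not describe the image in negative degrees in characteristic zero. The case $M=\Z$, $i=0$ of the theorem identifies the image of the reciprocity map of Kato and Parshin (Corollary \ref{rec}).

Karpuk's theorem has been developed in a topological direction by Artusa, who proves Pontryagin dualities over $p$-adic fields for certain locally compact coefficients of finite ranks \cite{Art24} and for $1$-motives \cite{Art25}. Varieties over $p$-adic fields are studied by Geisser and Morin \cite{GM21}. Theorem \ref{range} instead concerns Karpuk's original map, and uses no topology on the coefficients. That some condition is needed is suggested by Serre's geometric class field theory \cite{Ser61}, in which $I^{ab}$ is the fundamental group of the group of units of $L$.

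The use of a motivic complex as a class formation for a higher local field goes back to Koya \cite{Koy90}. Duality for finite Galois modules is due to Deninger and Wingberg \cite{DW86} in the cases where the cohomology is finite. Galet showed that the cup-product pairing is always non-degenerate \cite{Gal24}, and that it is a Pontryagin duality when the two-dimensional residue field has characteristic zero \cite{Gal25}. The latter result builds on work of Kato, Suzuki and Bertapelle \cite{Kat86,KS19,BS20,Suz22}. As an input to Theorem \ref{higher} we need to know which characters are given by cup-product, for any $K$. We prove this in Section \ref{sec:cont}, using their theory of relatively perfect unipotent groups and, as in \cite{Suz22}, smooth models and Greenberg transforms.

The passage to integral coefficients occupies Section \ref{sec:higher}. It is not formal, as the failure in degree $-1$ shows. The idea is to approximate the top of the motivic complex of $L$ by $d$ copies of a group of units, to which Lang's theorem applies as in \cite[\S2.3]{Kar11}.

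\subsection{Notation}

We write $\w$ for the infinite cyclic group generated by $\sigma$. Modules over a topological group $G$ are always discrete, and $\D(G)$ is their unbounded derived category. A \textit{lattice} is a module which is free of finite rank over $\Z$. For an abelian group $X$ we write ${}_nX$ and $X/n$ for the kernel and cokernel of $n$, and we put $X^*=\Hom(X,\QZ)$ and $X_\dv=\bigcap_{n\geq1}nX$. For a complex $X$ we put $X\dq n=X\otimes^L\Z/n$ and $\hat X=R\varprojlim_nX\dq n$. A map of complexes $f$ induces $f^i$ on cohomology in degree $i$.

Two elementary facts will be used repeatedly. For $X\in\D(\Z)$ there is a split exact sequence
\begin{equation}\label{uct}
0\rightarrow\Ext(H^{2-i}(X),\Z)\rightarrow\Ext^i(X,\Z[-1])\rightarrow\Hom(H^{1-i}(X),\Z)\rightarrow0 .
\end{equation}
Since $R\Gamma_\w[1]$ is the derived functor of coinvariants, every $M\in\D(\w)$ satisfies
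\begin{equation}\label{wdual}
R\Hom_\w(M,\Z)=R\Hom(R\Gamma_\w(M),\Z[-1]).
\end{equation}

\section{Weil Groups of Local Fields}

In this section $K$ is a non-archimedean local field of any characteristic. Every finite separable extension $L'$ of $L$ is a $C_1$ field, so $R\Gamma(L',\bar L^\times)=L'^\times$. The valuation $v:L^\times\rightarrow\Z$ gives the trace
$$
\tr:R\Gamma_W(\bar L^\times)=R\Gamma_\w(L^\times)\rightarrow R\Gamma_\w(\Z)\rightarrow\Z[-1].
$$
We form $M^D$ in $\D(W)$, so that $R\Gamma_W(M^D)=R\Hom_W(M,\bar L^\times)$. The map $\psi(M)$ sends $u$ to $\tr\circ R\Gamma_W(u)$.

\subsection{The Obstruction to Duality}

\begin{theorem}\label{range}
Let $M\in\D(W)$. Then $\psi(M)$ is an isomorphism if and only if every cohomology module $H$ of $M$ satisfies the following two conditions:
\begin{itemize}
\item[(a)] $W$ has finite orbits on ${}_pH$ and on $H/p$;
\item[(b)] $\sigma-q$ is bijective on $(H\otimes\Q)^I$.
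\end{itemize}
\end{theorem}

We begin by representing the failure of duality by a single complex. Since $I$ has finite strict cohomological dimension, $R\Gamma_W:\D(W)\rightarrow\D(\Z)$ commutes with direct sums. By Brown representability it has a right adjoint. Let $\omega$ be the value of this adjoint on $\Z[-1]$, and let $E$ be the fiber of the map $\bar L^\times\rightarrow\omega$ corresponding to $\tr$. The groups $C^a(M)=\Hom_{\D(W)}(M,E[a])$ fit into exact sequences
\begin{equation}\label{obs}
0\rightarrow\coker\psi(M)^{a-1}\rightarrow C^a(M)\rightarrow\ker\psi(M)^a\rightarrow0 .
\end{equation}

\begin{lemma}\label{localize}
The map $\psi(M)$ is an isomorphism if and only if $C^\bullet(M\otimes\Q)=0$ and $C^\bullet(M\dq\ell)=0$ for all primes $\ell$.
\end{lemma}
\begin{proof}
The complexes $X\in\D(\Z)$ with $C^\bullet(M\otimes^LX)=0$ form a triangulated subcategory closed under direct sums. Such a subcategory contains $\Z$ if and only if it contains $\Q$ and every $\Z/\ell$.
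\end{proof}

For $N\in\D(I)$ let $\ind N=\Z[W]\otimes_{\Z[I]}N=\bigoplus_{j\in\Z}\sigma^jN$, and let
$$
\psi_I(N):R\Hom_I(N,\bar L^\times)\rightarrow R\Hom(R\Gamma_I(N),\Z)
$$
be the map $u\mapsto v\circ R\Gamma_I(u)$.

\begin{lemma}\label{induced}
On cohomology, $\psi(\ind N)$ is identified with $\psi_I(N)$.
\end{lemma}
\begin{proof}
The sources agree by adjunction. As $R\Gamma_W$ is the fiber of $\sigma-1$ on $R\Gamma_I$, there is a natural transformation $\partial:R\Gamma_I[-1]\rightarrow R\Gamma_W$. We have $R\Gamma_I(\ind N)=\bigoplus_j\sigma^jR\Gamma_I(N)$, so $\partial$ restricts to an isomorphism $R\Gamma_I(N)[-1]\rightarrow R\Gamma_W(\ind N)$. This identifies the targets. The maps agree because $\partial$ is natural and $\tr\circ\partial=v[-1]$.
\end{proof}

\subsection{Torsion Modules}

If $M$ is finite, then $\psi(M)$ is an isomorphism. For $p$-adic $K$ this is contained in \cite[Theorem 3.3.1]{Kar11}. In any characteristic, the case $d=1$ of Proposition \ref{compare} below, whose proof is independent of this section, identifies $\psi(M)^i$ with the map $\Ext^i_{\Gal(\bar K/K)}(M,\bar K^\times)\rightarrow H^{2-i}(K,M)^*$. This is bijective by Tate's theorem \cite[I.2.1]{Mil06}.

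\begin{lemma}\label{simple}
Let $N$ be a simple $\F_\ell[I]$-module. Then $C^a(\ind N)=0$ for $a\neq1$, and $C^1(\ind N)\neq0$ if and only if $\ell=p$.
\end{lemma}
\begin{proof}
We use Lemma \ref{induced} and (\ref{obs}). The target of $\psi_I(N)$ has cohomology $H^1(I,N)^*$ in degree $0$ and $(N^I)^*$ in degree $1$, and none elsewhere.

A non-zero $I$-map $u:N\rightarrow\bar L^\times$ is an isomorphism onto $\mu_\ell$. Up to sign, $\psi_I(N)^0(u)$ is then the non-zero character $H^1(I,N)\simeq L^\times/\ell\rightarrow\Z/\ell$. So $\psi_I(N)^0$ is injective. If $N^I\neq0$, then $N=\Z/\ell$ and $\psi_I(N)^1$ is $v:L^\times/\ell\rightarrow\Z/\ell$. So $\psi_I(N)^1$ is always surjective.

Suppose $\ell\neq p$. If $N=\Z/\ell$, then the source also has cohomology only in degrees $0$ and $1$, and all four groups have order $\ell$. Otherwise the kernel of $I\rightarrow\Z_\ell(1)$, whose order is prime to $\ell$, has no invariants in $N$ or in $\Hom(N,\mu_\ell)$, and both complexes vanish.

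Suppose $\ell=p$. Then $I$ acts on $N$ through a cyclic group $\Delta=\Gal(L'/L)$ of order $e$ prime to $p$. Hence $\Ext^i_I(N,\bar L^\times)=\Ext^i(N,L'^\times)^\Delta$. This vanishes for $i\geq2$, and equals $\Hom_\Delta(N,L'^\times/p)$ for $i=1$. It remains to show that the last group is infinite. Let $U^j=1+\m_{L'}^j$, and let $X$ be the direct summand of the $\Z_p[\Delta]$-module $U^1$ which corresponds to $N$. The group $\Delta$ acts on $U^j/U^{j+1}\simeq\bar\F_q$ by the $j$-th power of a faithful character. So the image of $X$ in $U^1/U^{e+1}$ is infinite. As this image is killed by a power of $p$, the group $X/p$ is infinite. It is a sum of copies of $N$, and it injects into $L'^\times/p$.
\end{proof}

\begin{lemma}\label{filtration}
A finitely generated $\F_\ell[W]$-module has a finite filtration in which each quotient is finite or of the form $\ind N$, with $N$ a simple $\F_\ell[I]$-module.
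\end{lemma}
\begin{proof}
The action factors through $W/I'$ for some open subgroup $I'$ of $I$ which is normal in $W$. This quotient is virtually cyclic, so the module is noetherian. It therefore suffices to find a non-zero submodule of one of the two kinds in any $M\neq0$.

Choose a simple $I$-submodule $N\subseteq M$, and let $R$ be the kernel of $\ind N\rightarrow M$. If $R=0$ we are done. Otherwise take a minimal interval $[a,b]$ such that $R\cap\bigoplus_{a\leq j\leq b}\sigma^jN\neq0$. By minimality and simplicity, this intersection projects onto $\sigma^aN$ and onto $\sigma^bN$. Translating by powers of $\sigma$, we see that modulo $R$ each summand lies in the sum of the $b-a$ summands before it, and also in the sum of the $b-a$ summands after it. So the image of $\ind N$ in $M$ is finite.
\end{proof}

\begin{proposition}\label{torsion}
\leavevmode
\begin{itemize}
\item[(i)] If $\ell\neq p$, then $C^\bullet(M)=0$ for every complex $M$ of $\F_\ell[W]$-modules.
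\item[(ii)] There is an injective $\F_p[W]$-module $J$ such that $C^a(M)=\Hom_W(H^{1-a}(M),J)$ for every complex $M$ of $\F_p[W]$-modules.
\item[(iii)] An $\F_p[W]$-module $H$ has $\Hom_W(H,J)=0$ if and only if $W$ has finite orbits on $H$.
\end{itemize}
\end{proposition}
\begin{proof}
The forgetful functor from the derived category of $\F_\ell[W]$-modules to $\D(W)$ has a right adjoint. Let $E_\ell$ be its value on $E$, so that $E_\ell[a]$ represents $C^a$. By the finite case and Lemmas \ref{simple} and \ref{filtration}, $C^a$ vanishes on finitely generated modules unless $\ell=p$ and $a=1$. Now
$$
H^a(E_\ell)=\varinjlim_{I'}C^a(\F_\ell[W/I']),
$$
where $I'$ runs over the open subgroups of $I$. Hence $E_\ell=0$ for $\ell\neq p$, and $E_p=J[-1]$ for some module $J$. For finitely generated $M$ we have $\Ext^1(M,J)=C^2(M)=0$ in the category of discrete $\F_p[W]$-modules. So $J$ is injective in this category by Baer's criterion. This proves (i) and (ii).

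If all orbits on $H$ are finite, then $H$ is a union of finite submodules, none of which has a non-zero map to $J$. Otherwise $H$ has an infinite finitely generated submodule, and so a subquotient $\ind N$ by Lemma \ref{filtration}. This subquotient has a non-zero map to $J$ by Lemma \ref{simple}. Since $J$ is injective, so does $H$.
\end{proof}

\subsection{Rational Modules}

\begin{proposition}\label{rational}
Let $M$ be a complex of $\Q[W]$-modules. Then $\psi(M)$ is an isomorphism if and only if $\sigma-q$ is a quasi-isomorphism of $M^I$.
\end{proposition}
\begin{proof}
Let $L'/L$ be finite Galois with group $\Delta$. The group $1+\m_{L'}$ is the limit of a surjective tower of groups of finite exponent, so $R\Hom(\Q,1+\m_{L'})=0$. The quotient $L'^\times/(1+\m_{L'})$ is an extension of $\Z$ by $\bar\F_q^\times$, and $\Delta$ acts trivially on both. Hence $R\Hom_I(N,\bar L^\times)=R\Hom_\Delta(N,L'^\times)=0$ for every non-trivial simple $\Q[\Delta]$-module $N$.

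Write $M=M^I\oplus M'$. As an object of $\D(I)$, the complex $M'$ is a direct sum of shifts of such modules $N$. So the source and target of $\psi(\ind M')$ both vanish. The exact sequence $0\rightarrow\ind M'\rightarrow\ind M'\rightarrow M'\rightarrow0$ gives the same for $\psi(M')$.

We may thus assume $M=M^I$. By (\ref{wdual}), $\psi(M)$ is the map $R\Hom_\w(M,L^\times)\rightarrow R\Hom_\w(M,\Z)$ induced by $v$. Its fiber is $R\Hom_\w(M,\bar\F_q^\times)$. Since $\sigma$ acts on $\bar\F_q^\times$ as the integer $q$, this is a shift of $R\Hom(Y,\bar\F_q^\times)$, where $Y$ is the cone of $\sigma-q$ on $M$. Now $Y$ is a complex of $\Q$-vector spaces, and $\Hom(\Q,\bar\F_q^\times)\neq0$. So the fiber vanishes exactly when $Y$ is acyclic.
\end{proof}

\subsection{Duality for Arbitrary Modules}

\begin{proof}[Proof of Theorem \ref{range}]
We apply Lemma \ref{localize}. The primes $\ell\neq p$ impose no condition, by Proposition \ref{torsion}(i). The module $H^j(M\dq p)$ is an extension of ${}_pH^{j+1}(M)$ by $H^j(M)/p$. So by Proposition \ref{torsion}(ii) and (iii), the vanishing of $C^\bullet(M\dq p)$ is equivalent to (a). By Proposition \ref{rational}, the vanishing of $C^\bullet(M\otimes\Q)$ is equivalent to (b).
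\end{proof}

\begin{example}
If $H$ is finitely generated over $\Z$, then (a) is clear, and (b) holds because the eigenvalues of $\sigma$ are algebraic units. This is Karpuk's theorem. Both conditions also hold for every discrete Galois module. The module $\Z[1/p]$ on which $\sigma$ acts by $q^a$ satisfies (a), and it satisfies (b) exactly when $a\neq1$. The module $\F_\ell[\w]$ satisfies (b), and it satisfies (a) exactly when $\ell\neq p$.
\end{example}

\begin{corollary}
Let $K$ be $p$-adic, and let $\mathcal A$ be a commutative algebraic group over $K$. Then $\psi(\mathcal A(\bar L))$ is an isomorphism. In particular, for an abelian variety $\mathcal A$ with dual $\mathcal A^t$, the group $\Ext^1_W(\mathcal A(\bar L),\bar L^\times)$ of extensions of discrete $W$-modules is isomorphic to $\mathcal A^t(K)$.
\end{corollary}
\begin{proof}
The groups in (a) are finite. Condition (b) is stable under extensions, so we may assume that $\mathcal A$ is $\G_a$, a torus or an abelian variety. The logarithm then exhibits $\mathcal A(L)\otimes\Q$ as an extension of a finite-dimensional space, on which $\sigma$ has finite order, by $\mathrm{Lie}(\mathcal A)\otimes_KL$. On $L$ the map $\sigma-q=\sigma(1-q\sigma^{-1})$ is inverted by a geometric series. This proves (b). For an abelian variety, (\ref{uct}) and \cite[\S5.4]{Kar11} identify the target of $\psi^1$ with $H^1(K,\mathcal A)^*=\mathcal A^t(K)$.
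\end{proof}

\section{Weil Groups of Higher Local Fields}

From now on $K$ is a $d$-dimensional local field. Thus there are fields $k_d=K,k_{d-1},\ldots,k_0=\F_q$, where $k_j$ is complete for a discrete valuation with residue field $k_{j-1}$. We fix local parameters $t_1,\ldots,t_d\in K$. This means that $t_d$ is a uniformizer, and the others are units lifting local parameters of $k_{d-1}$.

Let $G=\Gal(\bar K/K)$, with $\bar K$ a separable closure. Let $I$ be the kernel of $G\rightarrow\Gal(\bar\F_q/\F_q)$, and let $W$ be the preimage of $\w$, topologized so that $I$ is open. Finite $W$-modules are the same as finite $G$-modules, and they have the same cohomology, by the argument of \cite[Proposition 4.1.1]{Kar11}.

\subsection{The Field $L$}

\begin{definition}
A \textit{Frobenius closure} of $\F_q$ is $\bar\F_q$ with the automorphism $\sigma(x)=x^q$. For $d\geq1$, a Frobenius closure of $K$ is a complete discretely valued extension $L/K$ of ramification index one, with a valuation-preserving $K$-automorphism $\sigma$, whose residue field is a Frobenius closure of $k_{d-1}$.
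\end{definition}

We write $l_d=L,\ldots,l_0=\bar\F_q$ for the successive residue fields. If $\chr k_j=p$, then the local parameters of $k_j$ form a $p$-basis of both $k_j$ and $l_j$. Frobenius closures exist. If $k_j\simeq k_{j-1}((t_j))$, we take $l_j=l_{j-1}((t_j))$. If $k_j$ has mixed characteristic, we take the fraction field of the canonical lifting of $l_{j-1}$ over the ring of integers of $k_j$ \cite[Definition 1]{Kat82}, on which $\sigma$ acts by functoriality. We fix any Frobenius closure $L$ of $K$.

\begin{lemma}\label{closure}
\leavevmode
\begin{itemize}
\item[(i)] We have $l_j^\sigma=k_j$, and $\sigma-1$ is surjective on $N\otimes l_j$ for every $\w$-lattice $N$.
\item[(ii)] Let $K'/K$ be finite, with last residue field $\F_{q^f}$. Then $K'\otimes_KL$ is a product of $f$ fields, permuted cyclically by $\sigma$. Each of them, with $\sigma^f$, is a Frobenius closure of $K'$.
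\end{itemize}
\end{lemma}
\begin{proof}
For $j=0$, the surjectivity in (i) is Lang's theorem. Both assertions of (i) pass from $l_{j-1}$ to $l_j$ by successive approximation, because $l_j$ has a uniformizer in $k_j$.

Part (ii) is clear for $d=0$. In general, let $\pi'$ be a uniformizer of $K'$. The ring $\cO_{K'}\otimes_{\cO_K}\cO_L$ is finite and flat over $\cO_L$. Its quotient by $\pi'$ is $k'_{d-1}\otimes_{k_{d-1}}l_{d-1}$, which by induction is a product of $f$ Frobenius closures. So the ring is a product of $f$ complete discrete valuation rings with uniformizer $\pi'$.
\end{proof}

Let $\bar L\supseteq\bar K$ be a separable closure of $L$. Let $\Wt$ be the group of automorphisms of $\bar L$ which restrict to a power of $\sigma$ on $L$, with $\Gal(\bar L/L)$ as an open subgroup. Restriction to $\bar K$ gives a map $\Wt\rightarrow W$, which is an isomorphism if $d\leq1$. We have $R\Gamma_{\Wt}=R\Gamma_\w\circ R\Gamma(L,-)$.

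\subsection{The Duality Map}

Let $\Z(j)$ be the motivic complex of weight $j$ on the \'etale site of a field $k$, and put $\Z/n(j)=\Z(j)\dq n$. We use the product structure on these complexes, and the following known results.
\begin{itemize}
\item[(M1)] We have $\Z(1)[1]=\G_m$, and $\Z/n(j)=\mu_n^{\otimes j}$ if $n$ is invertible in $k$. In characteristic $p$ we have $\Z/p^m(j)=\nu_m(j)[-j]$, where $\nu_m(j)$ is the logarithmic de Rham--Witt sheaf \cite{GL00}.
\item[(M2)] For $i\leq j+1$, the group $H^i(k,\Z(j))$ is the higher Chow group $CH^j(k,2j-i)$ \cite{Voe11,GL00}. Thus it is $K^M_j(k)$ for $i=j$, and it is zero for $i=j+1$. For $i>j+1$ it is $H^{i-1}(k,\QZ(j))$. In particular $H^j(k,\Z/n(j))=K_j^M(k)/n$.
\item[(M3)] We have $H^i(L,\Z/n(d))=0$ for $i>d$, and $H^{d+1}(K,\Z/n(d))$ is cyclic of order $n$ \cite{Kat80,Kat82}.
\end{itemize}

Put $T=R\Gamma(L,\Z(d)[d])\in\D(\w)$. By (M2) and (M3), $T$ has no cohomology in positive degrees, and $H^0(T)=K^M_d(L)$. The composite of the $d$ residue maps therefore defines a map $v:T\rightarrow\Z$. We choose its sign so that $v\{t_1,\ldots,t_d\}=1$. We obtain a trace
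$$
\tr:R\Gamma_{\Wt}(\Z(d)[d])=R\Gamma_\w(T)\rightarrow R\Gamma_\w(\Z)\rightarrow\Z[-1].
$$
For a $W$-module $M$, put $M^D=R\Hom(M,\Z(d)[d])\in\D(\Wt)$. Cup-product, inflation from $W$ to $\Wt$, and the trace define
$$
\psi(M):R\Gamma_{\Wt}(M^D)=R\Hom_{\Wt}(M,\Z(d)[d])\rightarrow R\Hom(R\Gamma_W(M),\Z[-1]).
$$

\subsection{Comparison with Galois Cohomology}

For a bounded complex $F$ of finite $\Z/n[G]$-modules, put $F'=R\Hom_{\Z/n}(F,\Z/n(d))$. We use the same notation over $K$ and over $L$.

\begin{proposition}\label{compare}
The map $R\Gamma(K,F')\rightarrow R\Gamma_\w R\Gamma(L,F')$ is an isomorphism. The trace induces an isomorphism $H^{d+1}(K,\Z/n(d))\simeq\Z/n$.
\end{proposition}
\begin{proof}
We may assume that $F$ is a module killed by a prime $\ell$. Choose a separable extension $K'/K$ of degree prime to $\ell$, containing $\mu_\ell(\bar K)$, over which $F$ is a successive extension of copies of $\Z/\ell$. Then $F$ is a direct summand of the module induced from $K'$. By Shapiro's Lemma and Lemma \ref{closure}(ii), we may assume that $K'=K$ and $F=\Z/\ell$.

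The case $d=0$ is the comparison of $\hat\Z$ with $\w$. If $d\geq1$ and $\ell\neq\chr k_{d-1}$, we use induction and the triangle
$$
R\Gamma(k_{d-1},\Z/\ell)\rightarrow R\Gamma(K,\Z/\ell)\rightarrow R\Gamma(k_{d-1},\Z/\ell)[-1],
$$
which maps to the corresponding triangle for $L$.

There remains the case $\ell=p=\chr k_{d-1}$. Suppose $\chr k_j=p$, and let $Z^a$ and $B^a$ be the sheaves of closed and exact forms in $\Omega^a$. We claim that
\begin{equation}\label{forms}
R\Gamma(k_j,\mathcal F)\simeq R\Gamma_\w R\Gamma(l_j,\mathcal F)\qquad\text{for }\mathcal F=\Omega^a,\ Z^a,\ B^a,\ \nu_1(a).
\end{equation}
For $\Omega^a$ this is Lemma \ref{closure}(i), since $\Omega^a_{l_j}=\Omega^a_{k_j}\otimes_{k_j}l_j$. The other cases follow by induction on $a$ from the short exact sequences $B^a\rightarrow Z^a\rightarrow\Omega^a$, $Z^a\rightarrow\Omega^a\rightarrow B^{a+1}$ and $\nu_1(a)\rightarrow Z^a\rightarrow\Omega^a$.

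If $\chr K=p$, then (\ref{forms}) and (M1) give the result. If $\chr K=0$, the sheaves of mod $p$ nearby cycles on the residue field have finite filtrations whose quotients are sums of the sheaves in (\ref{forms}) \cite[\S\S1, 4, 5]{BK86}. These descriptions are given by symbols and a uniformizer, so they are compatible with $K\subset L$. The result follows from (\ref{forms}) with $j=d-1$.

Finally, the map $H^{d+1}(K,\Z/n(d))=H^1(\w,K_d^M(L))/n\rightarrow\Z/n$ is surjective. By (M3) it is bijective.
\end{proof}

\section{Continuous Characters}\label{sec:cont}

This section supplies the input with finite coefficients for Theorem \ref{higher}. Let $r$ be the largest index with $\chr k_r=p$, and write $k=k_r=\F_q((t_1))\cdots((t_r))$.

We define a ring $k^c$ of functions $\mathbf N\cup\{\infty\}\rightarrow k$, the \textit{convergent sequences}, by induction on $r$. The ring $\F_q^c$ consists of the sequences which are \textit{stationary}, that is, eventually equal to their value at $\infty$. For $k=\kappa((t))$ we put $k^c=\kappa^c((t))$. The ring $k^c$ is a reduced $k$-algebra with $p$-basis $t_1,\ldots,t_r$. For an affine $k$-scheme $X$, the convergent sequences in $X(k)$ are the elements of $X(k^c)$. A character with values in $\QZ$ is \textit{continuous} if it takes convergent sequences to stationary ones. We write $(-)^\vee$ for the group of continuous characters.

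\subsection{Unipotent Groups}

In this subsection a \textit{group} is a smooth commutative unipotent algebraic group, not necessarily connected. We refer to \cite[Appendix B]{CGP15} for split and wound groups. A group killed by $p^m$ embeds in a split group killed by $p^m$. Indeed, over a finite purely inseparable extension it embeds in a power of the group of Witt vectors of length $m$ \cite[V, \S1]{DG70}, and we take the Weil restriction.

Suppose that $k=\kappa((t))$, and put $\cO=\kappa[[t]]$. The words \textit{bounded} and \textit{open} refer to the $t$-adic valuation. Convergent sequences are bounded, and $t$-adically convergent sequences are convergent. By the latter fact, a continuous character of the $k$-points of a group has open kernel.

A \textit{model} of a group $G$ is a smooth affine $\cO$-group scheme $\cG$ with generic fiber $G$. Let $\cG^{(m)}$ be the Weil restriction to $\kappa$ of $\cG\otimes\cO/t^m$. It is smooth, affine and killed by a power of $p$, so it is a group over $\kappa$. By smoothness, the maps $\cG(\cO)\rightarrow\cG^{(m)}(\kappa)$ and $\cG(\kappa^c[[t]])\rightarrow\cG^{(m)}(\kappa^c)$ are surjective. Hence a character of $\cG^{(m)}(\kappa)$ is continuous if and only if its pullback to $\cG(\cO)$ is continuous. The kernels of $\cG(\cO)\rightarrow\cG^{(m)}(\kappa)$ form a basis of open neighborhoods of $0$. Each of them is the group of $\cO$-points of a model, obtained by dilatation.

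\begin{lemma}\label{models}
Let $f:G\rightarrow H$ be a homomorphism of groups, $\cH$ a model of $H$, and $S\subseteq G(k)$ a bounded set with $f(S)\subseteq\cH(\cO)$. Then $f$ extends to $\cG\rightarrow\cH$ for some model $\cG$ with $S\subseteq\cG(\cO)$.
\end{lemma}
\begin{proof}
Embed $G$ in a group $U_n$ of unipotent upper triangular matrices. After conjugating by a diagonal matrix, we have $S\subseteq U_n(\cO)$. Take the schematic closure of the graph of $f$ in $U_{n,\cO}\times\cH$, and then its group smoothening \cite[7.1, Theorem 5]{BLR90}. The smoothening is affine and has the same $\cO$-points.
\end{proof}

\begin{lemma}\label{bounded}
Let $f:G\rightarrow H$ be a homomorphism of groups. Then every bounded subset of $f(G(k))$ is the image of a bounded subset of $G(k)$.
\end{lemma}
\begin{proof}
First let $H=\G_a$, and let $G_s$ be the maximal split subgroup of $G$. The identity component of $G/G_s$ is wound, and it remains so over separable extensions. Hence $(G/G_s)(k)$ is bounded \cite[10.2, Theorem 1]{BLR90}. The map $G\rightarrow G/G_s$ has a section as a map of schemes, so we may assume that $G$ is split. Then $pG$ is split, and $G\rightarrow G/pG$ has a section too. So we may replace $G$ by $G/pG$, which is a vector group \cite[B.2.5]{CGP15}.

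Now $f=\sum_if_i(x_i)$, with additive polynomials $f_i$. As in Tits's treatment of $p$-polynomials, choose coordinates for which $\sum_i\deg f_i$ is minimal, and discard the variables which do not occur. Let $c_ix^{p^{m_i}}$ be the leading term of $f_i$. Suppose that $\sum_ic_ia_i^{p^{m_i}}=0$ with the $a_i\in k$ not all zero, and choose $j$ with $a_j\neq0$ and $m_j$ maximal. Substitute $a_jx_j$ for $x_j$, and $x_i+a_ix_j^{p^{m_j-m_i}}$ for every other $x_i$ with $a_i\neq0$. This lowers $\deg f_j$ and leaves the other $f_i$ unchanged, contrary to minimality.

So the sum of the spaces $c_ik^{p^{m_i}}$ is direct. They are finite-dimensional over the complete field $k^{p^m}$, where $m=\max m_i$. By the equivalence of norms, there is $\epsilon>0$ such that $|\sum_ic_ix_i^{p^{m_i}}|\geq\epsilon\rho$, where $\rho=\max_i|x_i|^{p^{m_i}}$. The other terms of $f(x)$ are $O(\rho^{1/p})$ as $\rho\rightarrow\infty$. Thus $x$ is bounded when $f(x)$ is.

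In general we may assume that $H$ is split, and use induction on $\dim H$. Choose a surjection $H\rightarrow\G_a$ with split kernel $H_1$. Let $G_1$ be the Zariski closure of the kernel of $G(k)\rightarrow\G_a(k)$, which is a smooth subgroup. By the first case, every $x$ with $f(x)$ in the given bounded set can be written as $y+x_1$, with $y$ in a fixed bounded set and $x_1\in G_1(k)$. The elements $f(x_1)$ are bounded, and we apply the induction hypothesis to $G_1\rightarrow H_1$.
\end{proof}

\begin{proposition}\label{extend}
Let $r\geq0$, let $f:G\rightarrow H$ be a homomorphism of groups over $k$, and let $\chi\in G(k)^\vee$ vanish on the kernel of $G(k)\rightarrow H(k)$. Then $\chi=\chi'\circ f$ for some $\chi'\in H(k)^\vee$.
\end{proposition}
\begin{proof}
For $r=0$ the groups of points are finite, and the claim is clear. Let $k=\kappa((t))$, assume the result over $\kappa$, and put $Y=f(G(k))$. For a torsor under any algebraic group over a complete discretely valued field, the map on rational points is open onto its image \cite[Theorem 1.2]{GGM14}. So $G(k)\rightarrow Y$ is open, and there is a model $\cH_0$ of $H$ with $Y\cap\cH_0(\cO)\subseteq f(\ker\chi)$. By Lemma \ref{models} there are models $\cH_a$, for $a\geq1$, such that the groups $\cH_0(\cO)\subseteq\cH_1(\cO)\subseteq\cdots$ eventually contain every bounded set. Put $Y_a=Y+\cH_a(\cO)$.

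The rule $f(x)+y\mapsto\chi(x)$, for $y\in\cH_0(\cO)$, defines a character $\chi_0$ of $Y_0$. We will extend it successively to characters $\chi_a$ of $Y_a$ which are continuous on $\cH_a(\cO)$. Their union is the required $\chi'$, because convergent sequences are bounded.

Suppose that $\chi_{a-1}$ has been constructed. By Lemmas \ref{bounded} and \ref{models}, there is a model $\cG\rightarrow\cH_a$ of $f$ with $f(\cG(\cO))=Y\cap\cH_a(\cO)$. Lemma \ref{models}, applied to the diagonal of $H$ and to $\cH_{a-1}\times\cH_a$, gives a model $\cH'\rightarrow\cH_a$ with $\cH'(\cO)=\cH_{a-1}(\cO)$. Let $g:\cP=\cG\times\cH'\rightarrow\cH_a$ be the sum of these two maps. Then
$$
g(\cP(\cO))=Y_{a-1}\cap\cH_a(\cO),
$$
and $\chi_{a-1}\circ g$ is continuous on $\cP(\cO)$.

Choose $m$ such that the kernel of $\cH_a(\cO)\rightarrow\cH_a^{(m)}(\kappa)$ lies in $\cH_0(\cO)$, where $\chi_{a-1}$ vanishes. Then $\chi_{a-1}\circ g$ descends to a continuous character of $\cP^{(m)}(\kappa)$, which kills the kernel of $\cP^{(m)}(\kappa)\rightarrow\cH_a^{(m)}(\kappa)$. By the result over $\kappa$, it comes from a continuous character of $\cH_a^{(m)}(\kappa)$. The pullback of that character to $\cH_a(\cO)$ agrees with $\chi_{a-1}$ on $Y_{a-1}\cap\cH_a(\cO)$. Together they define $\chi_a$.
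\end{proof}

\subsection{Complexes of Unipotent Groups}

Fix $\Lambda=\Z/p^m$. Let $k_{\mathrm{RP}}$ be the category of $k$-schemes whose relative Frobenius is an isomorphism, with the \'etale topology. It contains the spectrum of $k^c$. The sheaves on $k_{\mathrm{RP}}$ defined by groups are closed under kernels, cokernels and extensions; see \cite[Propositions 8.7 and 8.12]{BS20} and \cite[\S3]{Suz22}. Let $\D_0$ be the triangulated category of bounded complexes of sheaves of $\Lambda$-modules whose cohomology sheaves are of this form. In this subsection $\Ext$ is taken in sheaves of $\Lambda$-modules.

Put $\nu=\nu_m(r)$, and fix an isomorphism $H^1(k,\nu)\simeq\Lambda\subset\QZ$. By Kato's theorem \cite[\S\S3--4]{Kat86}, $\Ext^j(\G_a,\nu)$ vanishes for $j\neq1$ and equals $\Omega^r_k$ for $j=1$. A form $\eta$ corresponds to the pullback along $x\mapsto x\eta$ of the extension
$$
0\rightarrow\nu_1(r)\rightarrow\Omega^r\xrightarrow{C-1}\Omega^r\rightarrow0,
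$$
where $C$ is the Cartier operator. We identify $\Omega^r$ with $\G_a$ by means of $\dlog t_1\wedge\cdots\wedge\dlog t_r$. Let $\mathrm{res}:k\rightarrow\F_p$ be the trace of the constant coefficient.

For $A\in\D_0$, a \textit{convergent sequence} in $H^i(k,A)$ is the family of specializations of a class in $H^i(k^c,A)$. This defines $H^i(k,A)^\vee$, functorially in $A$.

\begin{lemma}\label{stationary}
The map $\mathrm{res}$ induces an isomorphism $H^1(k,\nu_1(r))\simeq\F_p$. Every convergent sequence in $H^1(k,\nu)$ is stationary.
\end{lemma}
\begin{proof}
Let $x\in k^c=\kappa^c((t))$. The polar part of $x$ is killed by a power of $C$, so it lies in the image of $C-1$. The part $x_+$ divisible by $t$ equals $(C-1)\sum_{j\geq1}x_+^{p^j}$. By induction on $r$, the element $x$ is congruent to its constant coefficient modulo the image of $C-1$. Hence $\mathrm{res}$ identifies $H^1(k^c,\nu_1(r))$ with $\F_p^c$, and likewise over $k$. This proves the lemma for $m=1$.

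Let $\xi\in H^1(k^c,\nu_m(r))$. After subtracting a constant class and changing finitely many terms, we may assume that $\xi$ maps to zero in $H^1(k^c,\nu_1(r))$. It then comes from $\nu_{m-1}(r)$, and we use induction on $m$.
\end{proof}

By the lemma, the Yoneda pairing defines maps $\theta_A:\Ext^{1-i}(A,\nu)\rightarrow H^i(k,A)^\vee$.

\begin{proposition}\label{theta}
For $A\in\D_0$, the maps $\theta_A$ are bijective.
\end{proposition}
\begin{proof}
For $A=\G_a$, the claim is that every continuous character of $k$ is $x\mapsto\mathrm{res}(xy)$ for a unique $y\in k$. Such a character of $\kappa((t))$ kills some $t^N\cO$. It is determined by its restrictions to the groups $\kappa t^a$ with $a<N$, and induction on $r$ gives the coefficients of $y$.

Consider a triangle $A_1\rightarrow A\rightarrow A_2$ whose connecting maps vanish on cohomology over both $k$ and $k^c$. Convergent sequences then lift from $H^i(k,A_2)$ to $H^i(k,A)$, so the sequence
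$$
0\rightarrow H^i(k,A_2)^\vee\rightarrow H^i(k,A)^\vee\rightarrow H^i(k,A_1)^\vee
$$
is exact. Suppose that the proposition holds for $A_1$ and $A_2$. Then the connecting maps for $\Ext(-,\nu)$ vanish as well, and a diagram chase proves it for $A$. Since $\G_a$ has no higher cohomology on affine schemes, this settles the case of split groups.

For any group $G$ killed by $p^m$, choose an exact sequence $0\rightarrow G\rightarrow V\rightarrow V'\rightarrow0$ with $V$ split and killed by $p^m$. Then $V'$ is split too. On affine schemes the cohomology of $G$ is computed by $V\rightarrow V'$. The sequence
$$
0\rightarrow H^1(k,G)^\vee\rightarrow V'(k)^\vee\rightarrow V(k)^\vee\rightarrow G(k)^\vee\rightarrow0
$$
is exact at the first two terms, because $V'(k^c)\rightarrow H^1(k^c,G)$ is surjective. It is exact at the last two terms by Proposition \ref{extend}. Comparing it with the long exact sequence for $\Ext(-,\nu)$ proves the result for $G$.

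Finally, let $A$ have its top cohomology sheaf $G$ in degree $j$. On an affine scheme, $\tau_{<j}A$ has no cohomology in degrees greater than $j$. So the connecting maps of the triangle $\tau_{<j}A\rightarrow A\rightarrow G[-j]$ vanish, and we conclude by induction on the length of $A$.
\end{proof}

\subsection{Finite Galois Modules}

Let $F$ be a bounded complex of finite Galois modules over $K$ killed by $p^m$. We define $\Phi F\in\D_0$ together with isomorphisms
\begin{equation}\label{Phi}
R\Gamma(K,F)\simeq R\Gamma(k,\Phi F),\qquad R\Gamma(K,F')\simeq R\Hom_\Lambda(\Phi F,\nu)[-d].
\end{equation}
In each of the following three cases, the second isomorphism is induced by cup-product and a trace map.

If $d=r$, we take $\Phi F=F$. Then (\ref{Phi}) follows from (M1).

If $d=r+1$, we take the nearby cycle complex $R\Psi F$ of Kato and Suzuki. Its cohomology sheaves are defined by groups \cite[\S9]{BS20}, and we regard it on $k_{\mathrm{RP}}$ by the equivalence of \cite[Corollary 2.3]{KS19}. The residue map on symbols defines a trace $R\Psi\Lambda(d)\rightarrow\nu[-d]$, and the resulting map
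$$
R\Psi F'\rightarrow R\underline{\Hom}_\Lambda(R\Psi F,\nu)[-d]
$$
is an isomorphism. For constant $F$ this is the main theorem of \cite{KS19}. General $F$ is treated in \cite[\S4]{Gal25}, and can be deduced as follows. We may assume that $F$ is a simple module, so that wild inertia acts trivially. The assertion is \'etale local on $k$. So we may assume that $F$ is split by a totally ramified cyclic extension $K_1/K$, with group $\Delta$ of order $e$ prime to $p$. Then $R\Psi F=(F\otimes_{\F_p}R\Psi_{K_1}\F_p)^\Delta$, and similarly for $F'$. The trace of $K_1$ is $\Delta$-invariant, and it restricts to $e$ times the trace of $K$. So the assertion follows from the constant case over $K_1$ by taking $\Delta$-invariants.

If $d>r+1$, the inertia group $I_d$ of the discrete valuation of $K$ is $\hat\Z(1)$. The complex $F_1=R\Gamma(I_d,F)$ has finite cohomology, so it is represented by a bounded complex of finite modules over $k_{d-1}$. Duality for $\hat\Z$ gives $R\Gamma(I_d,F')\simeq F_1'[-1]$. We put $\Phi F=\Phi F_1$.

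We define the continuous characters of $H^i(K,F)$ by means of (\ref{Phi}). If $F$ is killed by an arbitrary $n$, a character is called continuous when its $p$-primary part is.

\begin{proposition}\label{finite}
Let $F$ be a bounded complex of finite Galois modules over $K$ killed by $n$. The cup-product into $H^{d+1}(K,\Z/n(d))\simeq\Z/n$ induces isomorphisms
$$
H^{d+1-i}(K,F')\simeq H^i(K,F)^\vee .
$$
\end{proposition}
\begin{proof}
For $n$ prime to $p$, the cup-product is a perfect pairing of finite groups \cite{DW86}. For $n=p^m$, Proposition \ref{theta} and (\ref{Phi}) give the result for some homomorphism $H^{d+1}(K,\Lambda(d))\rightarrow\Lambda$. The case $F=\Lambda$, $i=0$ shows that this homomorphism is injective. So it differs from any given isomorphism by a unit.
\end{proof}

In particular, continuity does not depend on the presentation of $k$ as a field of Laurent series. If $d\leq1$ or $\chr k_1=0$, then every character is a cup-product \cite{Mil06,DW86}, and so every character is continuous.

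\section{Duality over Higher Local Fields}\label{sec:higher}

\subsection{Duality for Finitely Generated Modules}

Let $d\geq1$, and let $M$ be a $W$-module which is finitely generated as an abelian group. The action factors through a quotient $\Gamma$ of $W$ by an open subgroup of $I$. Choose a central element $\tau\in\Gamma$ of infinite order. Then $M$ is killed by $h(\tau)$ for some monic integral polynomial $h$ with $h(0)=\pm1$. So $M$ is a quotient of a power of the lattice $\Z[\Gamma]/h(\tau)$, and it has a two-term resolution by lattices. Hence $M\dq n$ is represented by a complex of finite Galois modules.

We abbreviate
$$
A=A(M)=R\Gamma_{\Wt}(M^D),\qquad B=B(M)=R\Hom(R\Gamma_W(M),\Z[-1]).
$$
A class in $H^i(B)$ is \textit{continuous} if its image in $H^i(B\dq n)=H^{1-i}(K,M\dq n)^*$ is continuous for all $n$.

\begin{theorem}\label{higher}
The map $\psi(M)^i:H^i(A)\rightarrow H^i(B)$ has the following properties:
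\begin{itemize}
\item[(i)] Its kernel is $H^i(A)_\dv$, and its image consists of continuous classes.
\item[(ii)] If $i\geq0$ or $\chr K=p$, then every continuous class lies in its image.
\end{itemize}
\end{theorem}

By Proposition \ref{compare} we have $H^i(A\dq n)=H^{d+i}(K,(M\dq n)')$, and $\psi(M)\dq n$ is given by cup-product. So Proposition \ref{finite} says that
\begin{equation}\label{modn}
H^i(A\dq n)\stackrel{\sim}{\longrightarrow}H^{1-i}(K,M\dq n)^\vee\subseteq H^i(B\dq n).
\end{equation}
The problem is to decide which compatible systems of classes modulo $n$ come from $H^i(A)$. For a complex $X$, put
$$
\delta^i(X)=\coker\bigl(H^i(X)\rightarrow H^i(\hat X)\bigr).
$$
The triangle $R\Hom(\Q,X)\rightarrow X\rightarrow\hat X$ embeds $\delta^i(X)$ in $\Ext^{i+1}(\Q,X)$. In particular, $\delta^i(X)$ is torsion-free.

Let $P=P(M)=R\Hom_\w(M^I,\Z)$. Inflation and (\ref{wdual}) give a map $B\rightarrow P$. Its composite with $\psi(M)$ is
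\begin{equation}\label{AP}
A(M)\rightarrow A(M^I)=R\Hom_\w(M^I,T)\stackrel{v}{\rightarrow}P(M).
\end{equation}

\begin{proposition}\label{key}
If $i\geq0$ or $\chr K=p$, then $\delta^i(A)\rightarrow\delta^i(P)$ is injective.
\end{proposition}

We prove this in the next subsection, after deducing the theorem from it.

\begin{proof}[Proof of Theorem \ref{higher}]
The groups $H^j(W,M)$ are torsion for $j\geq2$. The group $H^1(W,M)$ is an extension of $H^1(I,M)^\sigma$, which has finite exponent, by a finitely generated group. So every $H^j(W,M)$ is the direct sum of a lattice and a torsion group. By (\ref{uct}), $H^i(B)$ is the direct sum of a lattice and a profinite group, and therefore $H^i(B)_\dv=0$.

For any complex $X$, the kernel of $H^i(X)\rightarrow\prod_nH^i(X\dq n)$ is $H^i(X)_\dv$. So (i) follows from (\ref{modn}).

Let $b\in H^i(B)$ be continuous. By (\ref{modn}), its reductions come from a compatible system of classes in the groups $H^i(A\dq n)$. Lift this system to $\hat a\in H^i(\hat A)$. The groups $H^{i-1}(B\dq n)$ are duals of discrete torsion groups, so they form an inverse system of compact groups. Hence $H^i(\hat B)=\varprojlim_nH^i(B\dq n)$, and $\hat a$ and $b$ have the same image in $H^i(\hat B)$. Thus $\hat a$ maps to zero in $\delta^i(B)$, and so in $\delta^i(P)$. By Proposition \ref{key}, $\hat a$ comes from some $a\in H^i(A)$. Then $\psi(M)^i(a)-b\in H^i(B)_\dv=0$.
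\end{proof}

\subsection{Units and Symbols}

Let $U_L\subset L^\times$ be the group of elements whose successive reductions to $l_{d-1},\ldots,l_0$ are all defined and non-zero. Define $U_K$ in the same way, so that $U_K=U_L^\sigma$ and $K^\times=U_K\times t_1^\Z\times\cdots\times t_d^\Z$. For $J\subseteq\{1,\ldots,d\}$, let $t_J$ be the Milnor symbol of the $t_j$ with $j\in J$, in increasing order.

\begin{lemma}\label{lang}
Let $N$ be a $\w$-lattice. Then $H^1(\w,N\otimes U_L)=0$, and $\delta^i(R\Gamma_\w(N\otimes U_L))=0$ for $i\geq0$.
\end{lemma}
\begin{proof}
The group $U_L$ has a filtration whose quotients are $\bar\F_q^\times$ and the groups $1+\m_j$ of principal units of the fields $l_j$. It suffices to show, for each quotient $V$, that $\sigma-1$ is surjective on $N\otimes V$ and that its kernel $X$ has $\Ext(\Q,X)=0$.

On $N\otimes\bar\F_q^\times$, the map $\sigma-1$ is given by the integral matrix $q\sigma_N-1$. Its determinant is prime to $p$, and so is non-zero. Thus the map is surjective with finite kernel. On $N\otimes(1+\m_j)$, surjectivity follows from Lemma \ref{closure}(i) by successive approximation. If $\chr l_{j-1}=0$, then $X$ is a $\Q$-vector space. Otherwise $R\Hom(\Q,1+\m_j)=0$, and hence $R\Hom(\Q,X)=0$.
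\end{proof}

The next lemma is a form of the known description of topological Milnor $K$-groups, due to Parshin, Fesenko and Zhukov; see \cite[Part I, \S6]{FK00}. We include the short argument.

\begin{lemma}\label{symbols}
For every prime $\ell$, the group $K_d^M(K)/\ell$ is generated by $\{t_1,\ldots,t_d\}$ and the symbols $\{u\}\cdot t_J$ with $u\in U_K$ and $|J|=d-1$.
\end{lemma}
\begin{proof}
Since $\{t_j,t_j\}=\{-1,t_j\}$, it suffices to show for all $m\geq1$ that $K^M_m(K)/\ell$ is generated by the symbols $\{x\}\cdot t_J$ with $x\in K^\times$ and $|J|=m-1$. This is clear if $m=1$ or $d=0$, and we use induction on $d$.

Put $\kappa=k_{d-1}$ and $V^n=\{1+\m_K^n\}\cdot K^M_{m-1}(K)$. Then $K^M_m(K)/V^1\simeq K^M_m(\kappa)\oplus K^M_{m-1}(\kappa)\cdot\{t_d\}$, so we need only treat elements $\alpha\in V^1$. If $\ell\neq\chr\kappa$, then $V^1$ is $\ell$-divisible.

Let $\ell=p=\chr\kappa$. For $n\geq1$ there is a surjection $\Omega^{m-1}_\kappa\oplus\Omega_\kappa^{m-2}\rightarrow V^n/V^{n+1}$; see \cite[\S1]{Kat80} and \cite[\S4]{BK86}. It sends $\bar x\dlog\bar y_1\wedge\dlog\bar y_2\wedge\cdots$ to $\{1+t_d^nx,y_1,y_2,\ldots\}$, with a final entry $t_d$ on the second summand. The exterior products of $\dlog t_1,\ldots,\dlog t_{d-1}$ span $\Omega^\bullet_\kappa$. So by successive approximation there are $u_J\in1+\m_K$ with
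$$
\alpha-\sum_J\{u_J\}\cdot t_J\in\bigcap_nV^n .
$$
This intersection lies in $pK^M_m(K)$. In characteristic zero, $1+\m_K^n$ consists of $p$-th powers for large $n$. In characteristic $p$, the map $\dlog$ is injective on $K^M_m(K)/p$ \cite[Theorem 2.1]{BK86}, and it takes $V^n$ into $t_d^n$ times a fixed $\cO_K$-lattice in $\Omega^m_K$.
\end{proof}

Put $\Sigma=\Z\oplus U_L^d$, where the factors $U_L$ are indexed by the sets $J$ with $|J|=d-1$. We define a map $s:\Sigma\rightarrow T$ in $\D(\w)$. On $\Z$ it is the class of $\{t_1,\ldots,t_d\}\in K_d^M(K)$. On the factor indexed by $J$ it is the map $U_L\subset L^\times\rightarrow R\Gamma(L,\Z(1)[1])$, followed by cup-product with $t_J\in K^M_{d-1}(K)$. The composite $v\circ s$ is the projection onto $\Z$.

\begin{lemma}\label{approx}
Let $N$ be a $\w$-lattice, and put $X=R\Gamma_\w(N\otimes\Sigma)$ and $Y=R\Gamma_\w(N\otimes T)$. Then $s$ induces a surjection $H^i(\hat X)\rightarrow H^i(\hat Y)$ for all $i\geq0$.
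\end{lemma}
\begin{proof}
Let $R$ be the cone of $s$, and let $\ell$ be a prime. Choose $m\geq1$ such that $\sigma^m$ acts trivially on $N/\ell$. The fixed field $K_1$ of $\sigma^m$ is a $d$-dimensional local field with the same local parameters as $K$, and $(L,\sigma^m)$ is a Frobenius closure of it.

Take cohomology for the group generated by $\sigma^m$. By Proposition \ref{compare} and (M2), the cohomology of $T\dq\ell$ is $K^M_d(K_1)/\ell$ in degree $0$, is $\Z/\ell$ in degree $1$, and vanishes in higher degrees. By Lemma \ref{lang}, the cohomology of $\Sigma\dq\ell$ is $(\Z\oplus U_{K_1}^d)/\ell$ in degree $0$, is $\Z/\ell$ in degree $1$, and vanishes in higher degrees. The map $s$ is surjective in degree $0$ by Lemma \ref{symbols}. It is bijective in degree $1$, because $v$ is a left inverse there. So the cohomology of $R\dq\ell$ vanishes in degrees $\geq0$. By the choice of $m$, the same holds for $N\otimes R\dq\ell$.

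This means that $\sigma^m-1$ is bijective on $H^i(N\otimes R\dq\ell)$ for $i\geq0$, and is surjective for $i=-1$. Its factor $\sigma-1$ has the same properties. Put $Z=R\Gamma_\w(N\otimes R)$. Then $H^i(Z\dq\ell)=0$ for all $i\geq0$ and all primes $\ell$. It follows that $H^i(Z\dq n)=0$ for all $i\geq0$ and all $n$, and that the transition maps on the groups $H^{-1}(Z\dq n)$ are surjective. Thus $H^i(\hat Z)=0$ for $i\geq0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
First let $M$ be a lattice on which $I$ acts trivially, and put $N=\Hom(M,\Z)$. Then $A=R\Gamma_\w(N\otimes T)$ and $P=R\Gamma_\w(N)$. For $i\geq0$, Lemmas \ref{lang} and \ref{approx} show that $s$ induces a surjection
$$
\delta^i(P)=\delta^i(R\Gamma_\w(N\otimes\Sigma))\rightarrow\delta^i(A).
$$
Its composite with $v$ is the identity, so $v$ is injective on $\delta^i(A)$.

Suppose that $\chr K=p$ and $i<0$. By (M1), $A\dq p^m$ has no cohomology in negative degrees. For $n$ prime to $p$, the group $H^{-a}(T\dq n)=H^{d-a}(L,\mu_n^{\otimes d})$ is finite, and $\sigma$ acts on it by $q^a$. So $H^i(A\dq n)$ is finite, and it is killed by the non-zero integer $\prod_{a=1}^d\det(q^a\sigma_N-1)$. Hence $H^i(\hat A)$ is torsion, and the torsion-free group $\delta^i(A)$ vanishes.

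Now let $M$ be arbitrary. Choose an open subgroup $I_1\subseteq I$ which is normal in $W$ and acts trivially on $M$. Together with a lift of $\sigma$, it generates the Weil group $W_1$ of a finite separable extension $K_1/K$ with last residue field $\F_q$. By Lemma \ref{closure}(ii), $L_1=K_1\otimes_KL$ is a Frobenius closure of $K_1$. Write $v_1:T_1\rightarrow\Z$ for the analogue of $v$.

The group $W_1$ acts on $M/M_{\mathrm{tors}}$ through $\w$. Call this $\w$-lattice $M_0$, and let $M_1=\Z[W/W_1]\otimes M_0$ be the induced $W$-module. There are maps $M\rightarrow M_1\rightarrow M$ whose composite is multiplication by a non-zero integer. The kernel of $\delta^i(A)\rightarrow\delta^i(P)$ is an additive functor of $M$ with torsion-free values. So it suffices to treat $M_1$.

We have $M_1^I=M_0$, and $A(M_1)=R\Hom_\w(M_0,T_1)$ by Shapiro's Lemma. Under these identifications, the map (\ref{AP}) is induced by $v\circ\mathrm{cor}:T_1\rightarrow\Z$. This map is determined by a homomorphism $K^M_d(L_1)\rightarrow\Z$, which is non-zero because $\mathrm{cor}\circ\mathrm{res}=[L_1:L]$. For $\ell\neq p$, the residue maps give $K^M_d(L_1)/\ell\simeq\Z/\ell$. So the kernel of $v_1$ is $\ell$-divisible, and it is killed by every homomorphism to $\Z$. Thus $v\circ\mathrm{cor}$ is a non-zero multiple of $v_1$. The result now follows from the first case, applied over $K_1$.
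\end{proof}

\subsection{Sharpness}\label{sharp}

Take $d=2$ and $M=\Z$. The following is an instance of the rigidity of regulators; compare \cite{Sus87}.

\begin{proposition}
For $K=\Q_p((t))$, every class in $H^{-1}(B)$ is continuous, but $\psi(\Z)^{-1}:H^{-1}(A)\rightarrow H^{-1}(B)$ is not surjective.
\end{proposition}
\begin{proof}
Every class is continuous because $\chr k_1=0$. For a $\Q$-scheme $X$, put $h(X)=\varprojlim_mH^1(X,\Z/p^m(2))$. We have $H^{-1}(B)=H^2(K,\QZ)^*$, and by (\ref{modn}) its pro-$p$ part is $h(K)$. This contains $H^1(\Q_p,\Z_p(2))$, which is uncountable by the Euler characteristic formula. The groups $H^0(L,\Z/p^m(2))$ have bounded order, so $h(K)\rightarrow h(L)$ has finite kernel. The map $H^{-1}(A)\rightarrow h(L)$ factors through $H^{-1}(T)=CH^2(L,3)$. It therefore suffices to show that $CH^2(L,3)\rightarrow h(L)$ has countable image.

Every element of $CH^2(L,3)$ is the pullback of some $x\in CH^2(X,3)$, where $X$ is a smooth connected affine $\Q$-scheme with an $L$-point. There are only countably many pairs $(X,x)$ up to isomorphism. The scheme $X$ is geometrically connected over a number field $E$. The group $H^1(X_{\bar E},\Z_p(2))$ is torsion-free with weights in $\{-3,-2\}$, so it has no Galois invariants. By the Hochschild--Serre spectral sequence, $h(X)=h(E)$. So the image of $x$ in $h(L)$ depends on the $L$-point only through the embedding $E\rightarrow L$, for which there are finitely many choices.
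\end{proof}

\begin{remark}
For the same field, $H^0(A)_\dv\neq0$. Indeed, $K_2(\Q_p)$ contains a non-zero $\Q$-vector space, and the kernel of $K_2(\Q_p)\rightarrow K_2(L)$ is torsion \cite[III, \S6]{Wei13}. For $K=\F_p((t_1))((t_2))$ there are discontinuous classes in degree $0$. The group $H^1(K,\Z/p)$ has the cardinality $\mathfrak c$ of the continuum, so $H^0(B)$ has at least $2^{\mathfrak c}$ elements, while $H^0(A)$ has at most $\mathfrak c$.
\end{remark}

\subsection{The Reciprocity Map}

Let $W^{ab}$ be the image of $W$ in $G^{ab}$. The reciprocity map $K_d^M(K)\rightarrow G^{ab}$ of \cite{Kat80} is defined by the cup-products $K_d^M(K)/n\times H^1(K,\Z/n)\rightarrow\Z/n$.

\begin{corollary}\label{rec}
The reciprocity map is an isomorphism from $K^M_d(K)/K^M_d(K)_\dv$ onto the group of those $w\in W^{ab}$ for which $\chi\mapsto\chi(w)$ is continuous on $H^1(K,\Z/n)$ for all $n$.
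\end{corollary}
\begin{proof}
Take $M=\Z$. Reduction modulo all $n$ embeds $H^0(B)$ in $\varprojlim_nH^1(K,\Z/n)^*=G^{ab}$. We have $H^1(W,\Z)=\Z$, and $H^2(W,\Z)$ is the quotient of $H^1(K,\QZ)$ by the characters which are trivial on $I$. So (\ref{uct}) identifies $H^0(B)$ with $W^{ab}$.

By Theorem \ref{higher}, it remains to show that $K^M_d(K)\rightarrow H^0(A)$ is an isomorphism modulo divisible elements. Injectivity holds because $H^0(A\dq n)=K^M_d(K)/n$. Let $a\in H^0(A)$. By Lemmas \ref{approx} and \ref{lang}, its image in $H^0(\hat A)$ is $s(z,u)$ for some $z\in\hat\Z$ and $u\in U_K^d$. Applying $v$ gives $z=v(a)\in\Z$. So $a$ is congruent to $z\{t_1,\ldots,t_d\}+\sum_J\{u_J\}\cdot t_J$ modulo $H^0(A)_\dv$.
\end{proof}

\end{document}
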